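\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\renewcommand{\P}{{\mathcal P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}

\title[The renormalization formula for the Maryland model]
{A short proof of the renormalization formula for the Maryland model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedotov and Sandomirskiy found an exact formula reducing a long product of
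transfer matrices of the Maryland equation to a shorter product with new
parameters. We give a short self-contained proof. The minimal meromorphic
solution entering the formula is characterized by one growth estimate and is
written as a Laplace integral over the real line. A single computation with this
integral yields its two difference equations and its Wronskian. No Bloch
solutions are constructed, no asymptotic coefficients are computed, and no theory
of special functions is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Maryland equation
\begin{equation}\label{eq:lattice}
\psi_{k+1}+\psi_{k-1}+\lambda\cot(\pi(\omega k+\theta))\,\psi_k=E\psi_k,
\qquad k\in\Z .
\end{equation}
Here $\omega\in(0,1)$ is irrational, $E$ and $\lambda\ne0$ are real, and
$\theta\in[0,1)$. We take $\theta\notin\Z+\omega\Z$, so that the potential is
finite; for the other phases see Remark~\ref{rem:theta}. The model goes back
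to~\cite{GFP}. Its spectral theory is treated in~\cite{JL}, and the hierarchical
behavior of its solutions in~\cite{KF}.

Write $E+i\lambda=2\cos(\eta+il)$ with $l>0$ and $0<|\eta|<\pi$, that is,
\begin{equation}\label{eq:param}
E=2\cosh l\,\cos\eta,\qquad \lambda=-2\sinh l\,\sin\eta .
\end{equation}
The transfer matrices $\P_k=\P_k(\omega,\theta,\eta,l)$, $k\in\Z$,
of~\eqref{eq:lattice} are determined by
\[
\P_0=I,\qquad \P_{k+1}=\F(\theta+k\omega,\eta,l)\,\P_k,\qquad
\F(z,\eta,l)=\begin{pmatrix}E-\lambda\cot(\pi z)&-1\\1&0\end{pmatrix}.
\]
They are renormalized with the help of the complex Maryland equation
\begin{equation}\label{eq:first}
\psi(z+\omega)+\psi(z-\omega)+\lambda\cot(\pi z)\,\psi(z)=E\psi(z),\qquad z\in\C,
\end{equation}
whose minimal solutions are defined in Section~\ref{sec:min}. For a solution
$\psi$, set
\[
\Psi(z)=\begin{pmatrix}\psi(z)&\psi(z-1)\\ \psi(z-\omega)&\psi(z-1-\omega)
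\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
Our aim is to prove the following theorem of Fedotov and Sandomirskiy~\cite{FS}.

\begin{Th}\label{th:main}
Equation~\eqref{eq:first} has a non-zero minimal meromorphic solution $\psi$
depending analytically on $\eta$. If $\eta\notin\pi\omega\Z$, this solution is
unique up to a constant factor, $\det\Psi$ is a non-zero constant, and, for all
$N\in\Z$,
\begin{equation}\label{eq:main}
\P_N(\omega,\theta,\eta,l)=\Psi(\{\theta+N\omega\})\,\sigma_2\,
\P_{N_1}(\omega_1,\theta_1,\eta_1,l_1)\,\sigma_2\,\Psi^{-1}(\theta),
\end{equation}
where, with $[\,\cdot\,]$ and $\{\,\cdot\,\}$ the integer and fractional parts,
\[
N_1=-[\theta+N\omega],\quad \omega_1=\Big\{\frac1\omega\Big\},\quad
\theta_1=\Big\{\frac\theta\omega\Big\},\quad
\eta_1=\frac\eta\omega\bmod 2\pi,\quad l_1=\frac l\omega .
\]
For $\eta\in\pi\omega\Z$, the formula holds with its right-hand side defined by
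analytic continuation in $\eta$.
\end{Th}

The exceptional values of $\eta$ are handled by continuation in~\cite{FS} as
well.\footnote{In the arXiv version of~\cite{FS}, the exceptional set is printed
as $\omega\Z$.} This cannot be avoided, see Remark~\ref{rem:res}.

Formula~\eqref{eq:main} follows quickly once one knows that $\psi$ solves a second
Maryland equation, with step $1$, and that $\det\Psi\ne0$. In~\cite{FS}, which
contains the only earlier proof known to us, both facts are extracted from
asymptotics at $\pm i\infty$. For this, Bloch solutions near $\pm i\infty$ are
built from a Riccati equation and a homological equation. Then $\psi$ is defined
by integrating a ratio of four special functions along a contour depending on $z$.
The integral is regularized on the real axis, and its asymptotic coefficients are
found by residues.

We replace this analysis by three observations. First, minimality amounts to the
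estimate $\psi(z)=o(e^{\pi|\im z|/\omega})$, so an upper bound is all one has to
prove. Second, $\det\Psi=\psi(\omega)\psi(-1)$, so the determinant can be computed
at finite points. Third, $\psi$ is an elementary factor times a Laplace integral
over $\R$, which is symmetric in the steps $\omega$ and $1$. One integration by
parts gives the equation with step $h\in\{\omega,1\}$, the values $\psi(\pm h)$ and
the upper bound. For $h=1$ we do this only for small $\eta$, where no
singularities are met, and continue analytically.

Several ingredients are borrowed. Minimal solutions and monodromization are due
to Buslaev and Fedotov, see~\cite{BF}. The use of Liouville's theorem for
Wronskians and the algebra of Section~\ref{sec:ren} follow~\cite{FS}; see
also~\cite{FK}. Passing to a first order equation by a Fourier transform is the
classical way to solve the model~\cite{GFP}. Our function $G$ is, up to a constant
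factor and a change of variable, the ratio of special functions used in~\cite{FS},
written by means of a Fourier integral of the kind studied in~\cite{R97}. It is
remarked in~\cite{FS}, without details, that the second equation can also be
checked on the contour integral. Related integrals solving two dual difference
equations appear in~\cite{R11,GW}. No result of these papers is used in the proof.

Section~\ref{sec:min} describes the minimal solution, Section~\ref{sec:ren}
deduces Theorem~\ref{th:main}, and Section~\ref{sec:constr} contains the
construction.

\section{Minimal solutions}\label{sec:min}

\subsection{Wronskians and periodic functions}
For two solutions $f$, $g$ of~\eqref{eq:first}, the equation shows that the
Wronskian
\[
w(f,g)=f(z)g(z-\omega)-f(z-\omega)g(z)
\]
is $\omega$-periodic. If $w(f,g)\not\equiv0$, Cramer's rule expands any solution
$\phi$ with $\omega$-periodic coefficients:
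\begin{equation}\label{eq:cramer}
\phi=\frac{w(\phi,g)}{w(f,g)}\,f+\frac{w(f,\phi)}{w(f,g)}\,g .
\end{equation}
We also need the removable singularity theorem in the variable
$e^{\pm2\pi iz/\omega}$:
\begin{itemize}
\item[(P)] an $\omega$-periodic function that is analytic for large $\pm\im z$ and
is $o(e^{2\pi|\im z|/\omega})$ as $\im z\to\pm\infty$ stays bounded as
$\im z\to\pm\infty$.
\end{itemize}

\subsection{Minimality as a growth condition}
Let $\phi$ be a meromorphic solution of~\eqref{eq:first} that is analytic in the
strip $|\re z|\le\omega$. Since $\lambda\neq0$, the pole of the cotangent forces
$\phi(0)=0$. Solving~\eqref{eq:first} step by step away from the strip, we see that
all poles of $\phi$ lie in the set
\[
\Pi=\{\pm(m+n\omega):\ m,n=1,2,\dots\}.
\]
In particular, $\phi$ is analytic for $|\re z|<1+\omega$.

\begin{Def}\label{def:min}
Such a solution is \emph{minimal} if, uniformly in $|\re z|\le\omega$,
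\begin{equation}\label{eq:growth}
\phi(z)=o\big(e^{\pi|\im z|/\omega}\big),\qquad |\im z|\to\infty .
\end{equation}
\end{Def}

As $\cot(\pi z)$ is bounded for $|\im z|\ge1$, equation~\eqref{eq:first}
carries~\eqref{eq:growth} over to every vertical strip of finite width.

The definition in~\cite{FS} reads differently. It refers to two solutions $u_\pm$,
analytic for large $\im z$, such that, uniformly in vertical strips,
\begin{equation}\label{eq:u}
u_\pm(z)=e^{\pm(l-i\eta)z/\omega}(1+o(1)),\qquad \im z\to+\infty .
\end{equation}
In place of~\eqref{eq:growth}, it requires the coefficients of $\phi$ in the basis
$u_\pm(z)$ to be bounded near $+i\infty$, and those in the basis
$\overline{u_\pm(\bar z)}$ to be bounded near $-i\infty$. The next lemma serves
only to identify the two notions; the functions $u_\pm$ do not occur after it.

\begin{Le}
For any solutions $u_\pm$ satisfying~\eqref{eq:u}, the two definitions agree.
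\end{Le}

\begin{proof}
In a vertical strip, as $\im z\to+\infty$, we have
$u_\pm=O(e^{|\eta|\im z/\omega})$ and $w(u_+,u_-)\to2\sinh(l-i\eta)\ne0$. Recall
that $|\eta|<\pi$. Hence bounded coefficients give~\eqref{eq:growth}. Conversely,
by~\eqref{eq:growth} and~\eqref{eq:cramer}, the coefficients are
$o(e^{(\pi+|\eta|)\im z/\omega})$, and so they are bounded by~(P). To treat
$-i\infty$, apply this to $\overline{\phi(\bar z)}$.
\end{proof}

\subsection{Existence and the second difference equation}
Let $E_1$ and $\lambda_1$ be given by~\eqref{eq:param} with $\eta/\omega$ and
$l/\omega$ in place of $\eta$ and $l$. Note that $\lambda_1=0$ exactly when
$\eta\in\pi\omega\Z$. Section~\ref{sec:constr} is devoted to the proof of

\begin{Th}\label{th:exist}
For $0<|\eta|<\pi$, equation~\eqref{eq:first} has a minimal solution $\psi$,
analytic in $\eta$ for $z\notin\Pi$, such that
\begin{gather}
\psi(z+1)+\psi(z-1)+\lambda_1\cot(\pi z/\omega)\,\psi(z)=E_1\psi(z),
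\label{eq:second}\\
\psi(\omega)\ne0,\qquad \psi(\omega)\,\psi(-1)=-\pi^2\lambda\lambda_1/\omega .
\label{eq:values}
\end{gather}
\end{Th}

\subsection{The determinant and uniqueness}

\begin{Le}\label{le:wr}
Any two minimal solutions $\phi$ and $\chi$ satisfy
\[
w(\phi,\chi)\equiv0,\qquad w(\phi,\chi(\cdot-1))\equiv\phi(\omega)\chi(-1).
\]
\end{Le}

\begin{proof}
Both Wronskians are analytic for $0<\re z<1+\omega$ and $\omega$-periodic, hence
entire. They are bounded by~\eqref{eq:growth} and~(P), hence constant. Evaluate
them at $z=\omega$, using $\phi(0)=\chi(0)=0$.
\end{proof}

\begin{Cor}\label{cor:det}
For the solution from Theorem~\ref{th:exist},
$\det\Psi\equiv-\pi^2\lambda\lambda_1/\omega$. If $\eta\notin\pi\omega\Z$, every
minimal solution is a constant multiple of $\psi$.
\end{Cor}

\begin{proof}
Since $\det\Psi=w(\psi,\psi(\cdot-1))$, the first claim follows from the lemma
and~\eqref{eq:values}. If $\lambda_1\ne0$ and $\phi$ is minimal,
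then~\eqref{eq:cramer} with $f=\psi$ and $g=\psi(\cdot-1)$ becomes
$\phi(z)=\phi(\omega)\psi(z)/\psi(\omega)$.
\end{proof}

\begin{Rem}\label{rem:res}
For $\eta\in\pi\omega\Z$, no minimal solution $\phi$ yields an invertible matrix.
Indeed, $r=\phi/\psi$ is $\omega$-periodic because $w(\phi,\psi)=0$, and so
$w(\phi,\phi(\cdot-1))=r(z)r(z-1)\det\Psi=0$. For example,
$e^{lz/\omega}\sin(\pi z)$ is a minimal solution for $\eta=\pi\omega$.
\end{Rem}

\section{Monodromy matrix and the renormalization formula}\label{sec:ren}

We now prove Theorem~\ref{th:main}. In view of Theorem~\ref{th:exist} and
Corollary~\ref{cor:det}, it remains to establish~\eqref{eq:main}.
Apply~\eqref{eq:first} to the columns of $\Psi$ and~\eqref{eq:second} to its rows:
\[
\Psi(z+\omega)=\F(z,\eta,l)\,\Psi(z),\qquad
\Psi(z+1)=\Psi(z)\,\F(z/\omega,\eta_1,l_1)^t .
\]
The second identity says that the monodromy matrix is again of Maryland type.
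Since $A^t\sigma_2A=\sigma_2$ whenever $\det A=1$, it can be written as
\[
\Psi(z)\,\sigma_2=\Psi(z+1)\,\sigma_2\,\F(z/\omega,\eta_1,l_1).
\]
Iterating in both directions and using the $1$-periodicity of $\F$, we obtain, for
all $N,n\in\Z$,
\begin{gather*}
\P_N(\omega,\theta,\eta,l)\,\Psi(\theta)=\Psi(\theta+N\omega),\\
\Psi(z)\,\sigma_2=\Psi(z+n)\,\sigma_2\,\P_n(\omega_1,z/\omega,\eta_1,l_1).
\end{gather*}
Choose $z=\theta+N\omega$ and $n=N_1$. Then $z+n=\{\theta+N\omega\}$ and
$z/\omega\equiv\theta_1\pmod 1$. Therefore
\begin{equation}\label{eq:intertwine}
\P_N(\omega,\theta,\eta,l)\,\Psi(\theta)=\Psi(\{\theta+N\omega\})\,\sigma_2\,
\P_{N_1}(\omega_1,\theta_1,\eta_1,l_1)\,\sigma_2 .
\end{equation}
All the factors are finite, as $\theta\notin\Z+\omega\Z$. For
$\eta\notin\pi\omega\Z$, we invert $\Psi(\theta)$ and get~\eqref{eq:main}, a formula
that does not depend on the normalization of $\psi$. Its left-hand side is entire
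in $\eta$. So the singularities of the right-hand side at $\eta\in\pi\omega\Z$ are
removable, and the equality persists there. \qed

\begin{Rem}\label{rem:theta}
The identities used above are identities between meromorphic functions.
Hence~\eqref{eq:intertwine} and~\eqref{eq:main} also hold for
$\theta\in\Z+\omega\Z$ whenever their factors are defined.
\end{Rem}

\section{Construction of the minimal solution}\label{sec:constr}

In this section $l>0$ is fixed, $\eta$ is complex with $|\re\eta|<\pi$, and all
estimates are locally uniform in $\eta$. To treat both equations at once, let
$h\in\{\omega,1\}$ and define $s$, $a_\pm$, $E_h$ and $\lambda_h$ by
\[
s=\frac{\pi h}\omega,\qquad a_\pm=\frac{\eta\pm il}\omega,\qquad
E_h\pm i\lambda_h=2\cos(ha_\pm).
\]
Then~\eqref{eq:first} and~\eqref{eq:second} are the cases $h=\omega$ and $h=1$ of
\begin{equation}\label{eq:h}
\psi(z+h)+\psi(z-h)+\lambda_h\cot(sz)\,\psi(z)=E_h\psi(z).
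\end{equation}
In both cases, the numbers $s$ and $\pi/h$ are $\pi$ and $\pi/\omega$ in some order.

\subsection{A first order equation}
The following functions do not depend on $h$:
\[
K(y)=\frac{\cosh(a_+y)-\cosh(a_-y)}{i\,\sinh(\pi y)\sinh(\pi y/\omega)},\qquad
G(t)=\exp\int_0^\infty K(y)\,\frac{\sin(ty)}y\,dy .
\]

\begin{Le}\label{le:G}
Let $|\re\eta|<\pi\omega/h$. In the strip $|\im t|\le s$, the function $G$ is
analytic, $G'(t)=O(e^{-\varepsilon|\re t|})$ for every $\varepsilon\in(0,\omega)$,
and $G(t)\to c^{\pm1}$ as $\re t\to\pm\infty$, where $c\ne0$. For real $t$,
\begin{equation}\label{eq:G}
(2\cosh ht+E_h+i\lambda_h)\,G(t+is)=(2\cosh ht+E_h-i\lambda_h)\,G(t-is).
\end{equation}
\end{Le}

\begin{proof}
The function $K$ is even and analytic for $|\im y|<\omega$. As $|\re y|\to\infty$,
it is $O(e^{-\delta|\re y|})$ with $\delta=s+\pi/h-|\re\eta|/\omega>s$. So the
integral defining $\log G$ is analytic for $|\im t|<\delta$, and
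\[
(\log G)'(t)=\frac12\int_\R K(y)\,e^{ity}\,dy .
\]
Moving the line of integration to $\im y=\pm\varepsilon$, according to the sign of
$\re t$, shows that this is $O(e^{-\varepsilon|\re t|})$ for $|\im t|\le s$. Thus
the odd function $\log G$ is bounded in this strip and has opposite limits at its
two ends. This proves everything except~\eqref{eq:G}.

For $t\in\R$ and $|\re u|<\pi/h$, one has the classical integral
\[
2\int_0^\infty\frac{\sinh(uy)\cos(ty)}{\sinh(\pi y/h)}\,dy
=\frac{h\sin hu}{\cosh ht+\cos hu}.
\]
(Expanding $1/\sinh$ in a geometric series turns
$2\int_0^\infty\sinh(vy)/\sinh(\pi y/h)\,dy$ into the partial fraction series of
$h\tan(hv/2)$; now average over $v=u\pm it$.) Integrate it in $u$ over the segment
from $a_-$ to $a_+$. Since
\[
\sin((t+is)y)-\sin((t-is)y)=2i\cos(ty)\sinh(sy),
\]
the left-hand side becomes $\log G(t+is)-\log G(t-is)$. Hence
\[
\frac{G(t+is)}{G(t-is)}=\frac{\cosh ht+\cos(ha_-)}{\cosh ht+\cos(ha_+)},
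\]
which is~\eqref{eq:G}.
\end{proof}

\subsection{The Laplace integral}
We define
\begin{equation}\label{eq:psi}
\psi(z)=\frac{\sin(\pi z)\,\sin(\pi z/\omega)}{z}\int_\R e^{zt}\,G'(t)\,dt,
\qquad|\re z|<\omega .
\end{equation}
By Lemma~\ref{le:G} with $h=\omega$, this function is analytic in $z$ and in
$\eta$, $|\re\eta|<\pi$.

\begin{Pro}\label{pro:key}
Let $|\re\eta|<\pi\omega/h$. Then $\psi$ extends analytically to the strip
$|\re z|<h+\omega$, satisfies~\eqref{eq:h} for $|\re z|<\omega$, and
\begin{equation}\label{eq:pm-h}
\psi(\pm h)=\mp\,\pi\lambda_h\,c^{\pm1}/h .
\end{equation}
\end{Pro}

\begin{proof}
Let $\A$ be the space of smooth functions $f$ on $\R$ with
$f'(t)=O(e^{-\varepsilon|t|})$ for every $\varepsilon\in(0,\omega)$. Such functions
have finite limits at $\pm\infty$. For $f\in\A$, put
\[
Lf(z)=-\frac{\sin(\pi z/h)}z\int_\R e^{zt}f'(t)\,dt,\qquad |\re z|<\omega .
\]
This function is analytic, and $Lf(0)=-\frac\pi h\,(f(+\infty)-f(-\infty))$.
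Integration by parts gives
\begin{equation}\label{eq:parts}
Lf(z)=\sin(\pi z/h)\int_\R e^{zt}f(t)\,dt
\end{equation}
whenever $e^{zt}f(t)$ decays exponentially at both ends.

Consider the following two elements of $\A$:
\[
D(t)=\frac{G(t+is)-G(t-is)}{2i},\qquad S(t)=\frac{G(t+is)+G(t-is)}2 .
\]
By~\eqref{eq:psi}, $\psi=-\sin(sz)\,LG$. By Cauchy's theorem,
$L[G(\cdot\pm is)]=e^{\mp isz}LG$. Therefore
\begin{equation}\label{eq:LD}
LD=\psi,\qquad LS=-\cot(sz)\,\psi .
\end{equation}
Equation~\eqref{eq:G} takes the form
\begin{equation}\label{eq:DS}
e^{ht}D+e^{-ht}D+E_hD+\lambda_hS=0 .
\end{equation}
So, for large $|t|$,
\[
e^{\pm ht}D(t)=-\lambda_hS(t)\,\frac{e^{\pm ht}}{2\cosh ht+E_h}.
\]
The fraction tends to $1$ at $\pm\infty$ and to $0$ at $\mp\infty$, and its
derivative is $O(e^{-h|t|})$. As $h\ge\omega$, we conclude that $e^{\pm ht}D\in\A$,
with the limits $-\lambda_hc^{\pm1}$ at $\pm\infty$ and $0$ at $\mp\infty$.

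In particular, $D=O(e^{-h|t|})$. By~\eqref{eq:parts} and~\eqref{eq:LD}, the
expression $\sin(\pi z/h)\int_\R e^{zt}D\,dt$ continues $\psi$ to $|\re z|<h$.
Replacing $z$ by $z\pm h$ in it and using~\eqref{eq:parts} again, we find
\begin{equation}\label{eq:shift}
\psi(z\pm h)=-L[e^{\pm ht}D](z)
\end{equation}
for $0<\mp\re z<\omega$. The right-hand sides are analytic for $|\re z|<\omega$, so
they continue $\psi$ to $|\re z|<h+\omega$. Now apply $L$ to~\eqref{eq:DS}.
By~\eqref{eq:LD} and~\eqref{eq:shift}, the result is~\eqref{eq:h}. Finally,
\eqref{eq:shift} at $z=0$ is~\eqref{eq:pm-h}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}
Take $h=\omega$ first. Proposition~\ref{pro:key} then applies for all
$|\re\eta|<\pi$. By~\eqref{eq:psi} and~\eqref{eq:shift}, $\psi$ is analytic in $z$
and $\eta$ for $|\re z|<2\omega$. Equation~\eqref{eq:first} extends it to a
meromorphic solution on $\C$, analytic in both variables for $z\notin\Pi$.

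For $f\in\A$ and $|\re z|\le\omega/2$, the integral in the definition of $Lf$ is
bounded, so that $Lf(z)=O(e^{\pi|\im z|/\omega}/|z|)$. By~\eqref{eq:LD}
and~\eqref{eq:shift}, $\psi$ satisfies~\eqref{eq:growth} for
$|\re z|\le3\omega/2$. Thus, for real $\eta\ne0$, it is a minimal solution, and
$\psi(\omega)=-\pi\lambda c/\omega\ne0$.

Next, take $h=1$. For $|\re\eta|<\pi\omega$, Proposition~\ref{pro:key}
gives~\eqref{eq:second} in a strip, and hence on $\C$. It also gives
$\psi(-1)=\pi\lambda_1/c$, so that
$\psi(\omega)\psi(-1)=-\pi^2\lambda\lambda_1/\omega$. Both sides of this identity
are analytic in $\eta$ for $|\re\eta|<\pi$, and so are both sides
of~\eqref{eq:second} for each non-real $z$. Therefore both identities hold
throughout $|\re\eta|<\pi$. \qed

\begin{thebibliography}{9}

\bibitem{BF}
V.~Buslaev and A.~Fedotov.
\newblock On the difference equations with periodic coefficients.
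\newblock {\em Adv. Theor. Math. Phys.} 5(6):1105--1168, 2001.

\bibitem{FK}
A.~Fedotov and F.~Klopp.
\newblock Pointwise existence of the Lyapunov exponent for a quasi-periodic
equation.
\newblock In {\em Mathematical results in quantum mechanics}, World Scientific,
2008, 55--66; arXiv:0803.1977.

\bibitem{FS}
A.~Fedotov and F.~Sandomirskiy.
\newblock An exact renormalization formula for the Maryland model.
\newblock {\em Commun. Math. Phys.} 334(2):1083--1099, 2015; arXiv:1311.6930.

\bibitem{GW}
S.~Garoufalidis and C.~Wheeler.
\newblock Modular $q$-holonomic modules.
\newblock arXiv:2203.17029, 2022.

\bibitem{GFP}
D.~R.~Grempel, S.~Fishman and R.~E.~Prange.
\newblock Localization in an incommensurate potential: an exactly solvable model.
\newblock {\em Phys. Rev. Lett.} 49:833--836, 1982.

\bibitem{JL}
S.~Jitomirskaya and W.~Liu.
\newblock Arithmetic spectral transitions for the Maryland model.
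\newblock {\em Comm. Pure Appl. Math.} 70(6):1025--1051, 2017; arXiv:1611.10027.

\bibitem{KF}
F.~Klopp and A.~Fedotov.
\newblock On the hierarchical behavior of solutions of the Maryland equation in the
semiclassical approximation.
\newblock {\em Math. Notes} 108(6):906--910, 2020.

\bibitem{R97}
S.~Ruijsenaars.
\newblock First order analytic difference equations and integrable quantum systems.
\newblock {\em J. Math. Phys.} 38:1069--1146, 1997.

\bibitem{R11}
S.~Ruijsenaars.
\newblock A relativistic conical function and its Whittaker limits.
\newblock {\em SIGMA} 7:101, 2011; arXiv:1111.0115.

\end{thebibliography}

\end{document}
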